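# The maximum of the periodogram of regularly varying functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the largest periodogram ordinate of independent observations with tail index $\alpha\in[1,2)$. For real observations, Mikosch, Resnick and Samorodnitsky (2000) found the limit distribution when $\alpha<1$, but obtained only tightness, under a larger normalization, when $1\le\alpha<2$. We determine the limit in this range. The maximum satisfies a law of large numbers with an explicit constant, and its fluctuations are totally skewed $\alpha$-stable. The results extend to regularly varying elements of a separable Hilbert space, where the stable limit holds when the angular measure has an essentially unique leading direction. We apply them to Fisher's test, to circulant matrices and to linear processes.

## 1 Introduction

The standard way to detect a periodic signal of unknown frequency is to examine the largest ordinate of the periodogram. Let $X,X_1,X_2,\dots$ be iid elements of a real separable Hilbert space $H$, for example $\mathbb R$ or $L^2[0,1]$. Denote by $F_n=\{2\pi k/n:1\le k<n\}$ the Fourier frequencies, and set
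$$
\mathcal X_n(\omega)=\sum_{t=1}^nX_te^{i\omega t},\qquad M_n=\max_{\omega\in F_n}\|\mathcal X_n(\omega)\|,\qquad M_n^*=\sup_{\omega}\|\mathcal X_n(\omega)\|.
$$
The periodogram is the rank one operator $n^{-1}\mathcal X_n(\omega)\otimes\mathcal X_n(\omega)$, so its largest norm on $F_n$ is $M_n^2/n$.

The light-tailed case has been studied since Fisher (1929), Salem and Zygmund (1954) and Halász (1973). If $X$ is real, with variance $\sigma^2$ and a finite moment of order greater than two, then
$$
M_n^2/(n\sigma^2)-\log(n/2)\ \xrightarrow{d}\ \text{Gumbel}.\tag{1.1}
$$
This is due to Davis and Mikosch (1999). Lin and Liu (2009) weakened the moment condition and allowed dependence. Cerovecki, Characiejus and Hörmann (2023) treated functional data.

Much less is known when the variance is infinite. Suppose $X$ is real with tail index $\alpha<2$, and $nP(|X|>a_n)\to1$. Mikosch, Resnick and Samorodnitsky (2000) proved that the maximum, divided by $a_n$, has a stable limit if $\alpha<1$. Bose, Hazra and Saha (2010) obtained related results for circulant matrices, also for $\alpha<1$. For $1\le\alpha<2$, Mikosch, Resnick and Samorodnitsky showed that this sequence is not tight, and found a larger normalization that makes it tight. For stable coefficients, the order of magnitude goes back to Marcus and Pisier (1984). To our knowledge, neither the leading constant nor the limit distribution has been identified for any $\alpha\in[1,2)$, even for Cauchy observations.

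We identify both. In the simplest case, $P(|X|>x)=cx^{-\alpha}(1+O(x^{-\delta}))$ with $\delta>0$, we prove that
$$
\frac{M_n}{(cn)^{1/\alpha}}-c_\alpha(\log n)^{1-1/\alpha}\quad(1<\alpha<2)\qquad\text{and}\qquad\frac{M_n}{cn}-\log\log n\quad(\alpha=1)
$$
converge to totally skewed $\alpha$-stable laws. The constant $c_\alpha$ is given in (4.1).

The Hilbert space setting comes from the work of Kokoszka, Stoev and Xiong (2019) on principal components, continued by Kokoszka and Kulik (2023). They replace moment conditions by regular variation in $H$, and observe that it is inherited by the homogeneous image $X\otimes X$. Sums of these images have stable fluctuations, which pass to the extreme eigenvalue through its value at the population maximizer. We show that $M_n$ has the same structure. The quadratic form $\sum_t\langle X_t,u\rangle^2$ is replaced by $\sum_t|\langle X_t,u\rangle|$, and the first principal component by the direction that maximizes the $\alpha$th moment of the angular measure. The main work is the reduction of $M_n$ to this form.

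The reduction adapts several known devices. The Gaussian change of measure in Lemma 6.3 is that of Catoni and Giulini (2017). Lemma 6.4 is a truncated second moment argument under an exponential tilt. Norms similar to (2.3) describe the tails of Rademacher sums (Montgomery-Smith, 1990). The Bessel integral in (4.1) also occurs in the study of large values of the zeta function (Lamzouri, 2011).

Section 2 contains the notation and assumptions. Section 3 approximates $M_n$ by functionals that involve no frequencies. Section 4 derives the limit theorems, and Section 5 gives applications. The longer proofs are collected in Section 6.

We close the introduction with an informal picture. Among $n$ frequencies there is one that aligns the phases of about $\log n$ prescribed terms. The largest observations therefore enter $M_n$ through their absolute values, and they produce the stable fluctuations. Observations of rank comparable to $\log n$ are only partly aligned. They are numerous enough to obey a law of large numbers, and they determine $c_\alpha$.

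## 2 Preliminaries

Throughout, $\ell=\log n$ and $\bar F(x)=P(\|X\|>x)$. We denote by $\mathbb B$ the closed unit ball of the complexification of $H$. The inner product is linear in its first argument.

**Assumption 2.1.** The function $\bar F$ is regularly varying with exponent $-\alpha$, where $\alpha\in[1,2)$. As $x\to\infty$, the conditional law of $X/\|X\|$ given $\|X\|>x$ converges weakly to a probability measure $\Gamma$.

Choose $a_v$ so that $v\bar F(a_v)\to1$ as $v\to\infty$. By Hult and Lindskog (2006), on continuity sets bounded away from zero,
$$
vP(X/a_v\in\cdot)\to\mu,\qquad\mu(dx)=\alpha r^{-\alpha-1}dr\,\Gamma(d\theta),\quad x=r\theta.\tag{2.1}
$$

No centering is needed for $M_n$. Some is needed for $M_n^*$, because $\mathcal X_n(0)=\sum_tX_t$. The next assumption is used only for $M_n^*$.

**Assumption 2.2.** Either $X$ is symmetric, or $\alpha>1$ and $EX=0$.

The role of the population variance in direction $u$ is played by
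$$
\rho(u)=\int|\langle\theta,u\rangle|^\alpha\,\Gamma(d\theta),\qquad\rho_*=\max_{u\in\mathbb B}\rho(u)>0.
$$
The maximum exists because $\rho$ is weakly continuous on the weakly compact set $\mathbb B$. The following condition is the analog of a simple largest eigenvalue.

**Assumption 2.3.** All maximizers $u$ of $\rho$ give the same function $\theta\mapsto|\langle\theta,u\rangle|$ on the support of $\Gamma$.

This always holds if $H=\mathbb R$. It also holds if $\Gamma$ gives masses $p_j$, with sum one, to the pairs $\{\pm e_j\}$ of an orthonormal system. In that case Hölder's inequality forces $|\langle e_j,u\rangle|^2$ to be proportional to $p_j^{2/(2-\alpha)}$.

The modified Bessel functions $I_m$ are defined by
$$
\exp\{\operatorname{Re}(we^{i\varphi})\}=\sum_{m\in\mathbb Z}I_{|m|}(|w|)e^{im(\varphi+\arg w)},\qquad w\in\mathbb C.
$$
For $x\ge0$, put
$$
\psi(x)=\log I_0(x),\qquad\chi(x)=x-\psi(x),\qquad\kappa(x)=x\psi'(x)-\psi(x).
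$$
Then
$$
\frac{\partial}{\partial s}\frac{\psi(sx)}s=\frac{\kappa(sx)}{s^2}=-\frac{\partial}{\partial s}\frac{\chi(sx)}s.\tag{2.2}
$$

**Lemma 2.1.**

(i) The function $\psi$ is convex, $0\le\psi'\le1$, $\psi(x)\le\min(x^2/4,x)$, and $0\le\chi(x)\le C\log(1+x)$.

(ii) The function $\kappa$ is increasing and Lipschitz, and $cx^2\psi''(x)\le\kappa(x)\le C\log(1+x^2)\le C\min(x^2,x)$.

(iii) We have $0\le I_m(x)\le I_0(x)$ for all $m$, and $I_m(x)\le2^{-m}I_0(x)$ for $m\ge5x$.

For a finite complex sequence $z$, define the Orlicz norm
$$
N(z)=\inf_{s>0}\frac{\ell+\sum_j\psi(s|z_j|)}s.\tag{2.3}
$$
The triangle inequality follows from the convexity of $\psi$. The norm is increasing in each $|z_j|$, and Lemma 2.1(i) gives $N(z)^2\le\ell\sum_j|z_j|^2$.

## 3 Approximation of $M_n$

We first eliminate the frequencies. Set
$$
L_n=\sup_{u\in\mathbb B}N\big((\langle X_t,u\rangle)_{t\le n}\big).
$$

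**Theorem 3.1.** Under Assumption 2.1,
$$
M_n=L_n+o_P(a_n).
$$
The same relation holds for the maximum over any deterministic set $\Omega_n\subset F_n$ with at least $n\ell^{-3}$ elements. If Assumption 2.2 holds, it is also true for $M_n^*$.

We next separate the random part of $L_n$ from its deterministic part. Define
$$
D_n(u)=\sup_{s>0}\frac{nE\chi(s|\langle X,u\rangle|)-\ell}s.
$$
This is finite even if $E\|X\|=\infty$, because $\chi$ grows logarithmically.

**Theorem 3.2.** Under Assumption 2.1,
$$
\sup_{u\in\mathbb B}\Big|N\big((\langle X_t,u\rangle)_{t\le n}\big)-\sum_{t=1}^n|\langle X_t,u\rangle|+D_n(u)\Big|=o_P(a_n).
$$

Introduce
$$
e_n(u)=E\min(|\langle X,u\rangle|,a_n),\qquad b_n(u)=ne_n(u)-D_n(u),
$$
$$
Z_n(u)=a_n^{-1}\Big(\sum_{t=1}^n|\langle X_t,u\rangle|-ne_n(u)\Big).
$$
The two theorems together give
$$
M_n=\sup_{u\in\mathbb B}\{b_n(u)+a_nZ_n(u)\}+o_P(a_n).\tag{3.1}
$$

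**Remark 3.1.** If $u=u_1+iu_2$ with $u_1,u_2\in H$, then $|\langle X,u\rangle|^2$ is the Hilbert–Schmidt inner product of $X\otimes X$ with $u_1\otimes u_1+u_2\otimes u_2$. For $1<\alpha<2$, the summands of $Z_n$ have the same range of tail indices as $X\otimes X$ has in Kokoszka, Stoev and Xiong (2019). Relation (3.1) takes the place of the variational formula for the largest sample eigenvalue.

## 4 Limit distribution of $M_n$

Put
$$
J_\alpha=\int_0^\infty\frac{I_1(x)}{I_0(x)}x^{-\alpha}dx,\qquad c_\alpha=\alpha(\alpha-1)^{1/\alpha-1}J_\alpha^{1/\alpha},\qquad1<\alpha<2,\tag{4.1}
$$
and
$$
J_1=\int_0^\infty\Big(\frac{I_1(x)}{I_0(x)}-\mathbf 1_{\{x>1\}}\Big)\frac{dx}x.
$$
Note that $I_1/I_0=\psi'$. The first order of growth is given by
$$
\beta_n=c_\alpha\,\ell\,a_{n/\ell}\quad(\alpha>1),\qquad\beta_n=n\int_{a_{n/\ell}}^{a_n}\bar F(x)\,dx\quad(\alpha=1).
$$

**Proposition 4.1.** Under Assumption 2.1, $\beta_n/a_n\to\infty$ and
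$$
\sup_{u\in\mathbb B}\big|b_n(u)/\beta_n-\rho(u)^{1/\alpha}\big|\to0.
$$

We can now state the main result. Let $b_n=\sup_{u\in\mathbb B}b_n(u)$.

**Theorem 4.1.** Under Assumption 2.1, the sequence $(M_n-b_n)/a_n$ is tight, and
$$
M_n/\beta_n\xrightarrow{P}\rho_*^{1/\alpha}.
$$
If Assumption 2.3 also holds, then $(M_n-b_n)/a_n\xrightarrow{d}S$, where $S$ is the totally skewed $\alpha$-stable variable with
$$
\log Ee^{i\lambda S}=\rho_*\int_0^\infty\big(e^{i\lambda x}-1-i\lambda\min(x,1)\big)\alpha x^{-\alpha-1}dx.\tag{4.2}
$$
Under Assumption 2.2, the same statements hold for $M_n^*$.

For real observations, no balance between the two tails is required.

**Corollary 4.1.** Let $H=\mathbb R$, and suppose only that $\bar F$ is regularly varying with exponent $-\alpha$, $\alpha\in[1,2)$. Then
$$
M_n=\sum_{t=1}^n|X_t|-D_n(1)+o_P(a_n),\qquad\frac{M_n}{\beta_n}\xrightarrow{P}1,\qquad\frac{M_n-b_n(1)}{a_n}\xrightarrow{d}S,
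$$
where $\rho_*=1$ in (4.2). If $\bar F(x)=cx^{-\alpha}(1+O(x^{-\delta}))$ for some $\delta>0$, then
$$
\frac{M_n}{(cn)^{1/\alpha}}-c_\alpha(\log n)^{1-1/\alpha}\xrightarrow{d}S-\frac1{\alpha-1},\qquad1<\alpha<2,
$$
$$
\frac{M_n}{cn}-\log\log n\xrightarrow{d}S+1+J_1,\qquad\alpha=1.
$$
Under Assumption 2.2, the same statements hold for $M_n^*$.

The explicit formulas cover Pareto, Student and stable laws. For the standard Cauchy law, $c=2/\pi$. We make no claim about $M_n^*$ for nonsymmetric $X$ with $\alpha=1$, where frequencies near zero can dominate.

## 5 Applications: hidden periodicities and linear processes

Fisher's test is based on
$$
G_n=M_n^2\Big/\sum_{t=1}^n\|X_t\|^2,
$$
whose denominator is $n$ times the trace of the uncentered sample covariance operator. In view of (1.1), the test rejects when $G_n$ exceeds $\log n+O(1)$. Under Assumption 2.1, $a_n^{-2}\sum_t\|X_t\|^2$ converges to a positive $(\alpha/2)$-stable variable $S_0$. Potter's bounds give $(\beta_n/a_n)^2=o(\log n)$. Theorem 4.1 therefore yields the following result.

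**Corollary 5.1.** Under Assumption 2.1, $(a_n/\beta_n)^2G_n\xrightarrow{d}\rho_*^{2/\alpha}/S_0$. In particular, the size of the test with the Gumbel critical value tends to zero.

If $H=\mathbb R$, the singular values of the circulant matrix with first row $X_1,\dots,X_n$ are $|\mathcal X_n(2\pi k/n)|$, $0\le k<n$. Its spectral norm thus lies between $M_n$ and $M_n^*$.

**Corollary 5.2.** Under Assumption 2.2 and the conditions of Corollary 4.1, the conclusions of that corollary hold for the spectral norm of the circulant matrix.

Finally, let $Y_t=\sum_{j\in\mathbb Z}f_jX_{t-j}$, where the $X_t$, $t\in\mathbb Z$, are iid and the real coefficients satisfy $\sum_j(1+|j|)|f_j|^{1/2}<\infty$. Put $f(\omega)=\sum_jf_je^{i\omega j}$ and $f_*=\max|f|$.

**Corollary 5.3.** Under Assumption 2.1,
$$
\max_{\omega\in F_n}\Big\|\sum_{t=1}^nY_te^{i\omega t}\Big\|=f_*M_n+o_P(a_n).
$$

Indeed, the sum differs from $f(\omega)\mathcal X_n(\omega)$ by at most $\sum_j|f_j|\sum_t\|X_t\|$, where the inner sum runs over at most $2|j|$ boundary indices. This bound has a bounded moment of order $1/2$, so it is $O_P(1)$. The upper estimate follows. For the lower estimate, apply Theorem 3.1 to the Fourier frequencies within distance $\ell^{-2}$ of a maximizer of $|f|$. There $|f|\ge f_*-C\ell^{-2}$, while $M_n=O_P(a_n\ell^{1/2})$.

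## 6 Proofs

Fix numbers
$$
0<q<\alpha<p<r<2,\qquad1/2<\gamma<1/r,
$$
with $q>1$ if $\alpha>1$. Fix an integer $A$ with $A(1-p/2)\ge2$, and put
$$
B=\lceil\ell^{2A+5}\rceil,\qquad s_0=\ell^{1/2},\qquad s_1=\ell^2.
$$
The constants $c,C$ do not depend on $n$, which is assumed to be large. We write $\xi_t=X_t/a_n$ and $\xi_t^h=\xi_t\mathbf 1_{\{\|\xi_t\|\le1/h\}}$.

Potter's bounds (Bingham, Goldie and Teugels, 1987, Theorem 1.5.6), together with $\bar F\le1$ for small arguments, give
$$
nP(\|\xi\|>1/y)\le C\max(y^p,y^q),\qquad y>0.\tag{6.1}
$$
Integrating, we obtain for $h\ge1$ and $y>0$
$$
nE\|\xi^h\|^2\le Ch^{p-2},\qquad nE\log(1+y^2\|\xi\|^2)\le C\max(y^p,y^q),\tag{6.2}
$$
$$
nE\|\xi\|\mathbf 1_{\{1/h<\|\xi\|\le1\}}\le Ch^{p-1}.\tag{6.3}
$$
If $\alpha>1$, the restriction $\|\xi\|\le1$ in (6.3) can be dropped. These bounds remain valid with $(n,a_n)$ replaced by $(n/\ell,a_{n/\ell})$.

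### 6.1 Proofs of Lemma 2.1 and of the results of Section 3

#### Proof of Lemma 2.1

The numbers $\psi'(x)$ and $\psi''(x)$ are the mean and the variance of $\cos\varphi$ under the density $e^{x\cos\varphi}/(2\pi I_0(x))$ on $[-\pi,\pi]$. Since $2\varphi^2/\pi^2\le1-\cos\varphi\le\varphi^2/2$, we have
$$
e^{-x}I_0(x)\ge c(1+x)^{-1/2},\qquad0<\psi''(x)\le C\min(1,x^{-2}).
$$
The first inequality and $\chi(x)\le x$ give the bound on $\chi$. The second gives (ii), because $\kappa(x)=\int_0^xy\psi''(y)\,dy\ge c\min(x^2,1)$.

The series $I_m(x)=\sum_j(x/2)^{2j+m}/(j!(j+m)!)$ shows that $I_0(x)\le e^{x^2/4}$ and $0\le I_m(x)\le(x/2)^mI_0(x)/m!$. The integral formula for Fourier coefficients shows that $I_m\le I_0$. The remaining claims follow, using $m!\ge(m/e)^m$. ∎

#### Small observations

**Lemma 6.1.** Let $h\ge1$, possibly depending on $n$.

(i) For any deterministic finite set $\Omega$ of frequencies,
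$$
\max_{\omega\in\Omega}\Big\|\sum_t(\xi_t^h-E\xi^h)e^{i\omega t}\Big\|=O_P\big(h^{p/2-1}\log(2|\Omega|)\big).
$$

(ii) If $\phi$ is 1-Lipschitz and $\phi(0)=0$, then
$$
E\sup_{u\in\mathbb B}\Big|\sum_t\big\{\phi(|\langle\xi_t^h,u\rangle|)-E\phi(|\langle\xi^h,u\rangle|)\big\}\Big|\le Ch^{p/2-1}.
$$

*Proof.* We use Bernstein's inequality in Hilbert space (Pinelis, 1994). If the $\eta_t$ are independent and centered, $\|\eta_t\|\le b$ and $\sum_tE\|\eta_t\|^2\le v$, then
$$
P\Big(\Big\|\sum_t\eta_t\Big\|\ge y\Big)\le2\exp\{-y^2/(2v+2by/3)\}.
$$
Part (i) follows with $b=2/h$, $v=Ch^{p-2}$ and a union bound.

For (ii), symmetrization bounds the left side by a constant times $E\sup_u\sum_tg_t\phi(|\langle\xi_t^h,u\rangle|)$, where the $g_t$ are independent standard normal. We have used that the process vanishes at $u=0$. Given the sample, its increments are dominated in $L^2$ by those of $\operatorname{Re}\sum_t(g_t+ig_t')\langle\xi_t^h,u\rangle$, where $g'$ is an independent copy of $g$. The Sudakov–Fernique inequality (Ledoux and Talagrand, 1991, Chapter 3) gives the bound $C(nE\|\xi^h\|^2)^{1/2}$, and (6.2) applies. ∎

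#### Large observations

List the indices $t$ with $\|\xi_t\|>\ell^{-A}$ in uniformly random order as $t_1,\dots,t_K$, and put $x_j=\xi_{t_j}$. Given $x=(x_1,\dots,x_K)$, the positions are uniform over $K$-tuples of distinct elements of $\{1,\dots,n\}$. Their law is within $K^2/n$, in total variation, of that of iid uniform positions. Define
$$
P_x(\omega)=\sum_jx_je^{i\omega t_j},\qquad L(x)=\sup_{u\in\mathbb B}N\big((\langle x_j,u\rangle)_j\big),
$$
$$
\Phi(\sigma)=\sum_j\min(\sigma^2\|x_j\|^2,\sigma\|x_j\|).
$$
The triangle inequality for $N$ and (6.2) give
$$
|L_n/a_n-L(x)|\le\Big(\ell\sum_t\|\xi_t^{\ell^A}\|^2\Big)^{1/2}=o_P(1).\tag{6.4}
$$

Call $x$ *good* if
$$
K\le\ell^{2A},\qquad\max_j\|x_j\|\le\log\ell,\qquad\Phi(\sigma)\le\sigma^r\ \text{ for all }\sigma\ge\ell^{1/4}.
$$

**Lemma 6.2.** The list $x$ is good with probability tending to one. If it is good, $u\in\mathbb B$ and $z_j=\langle x_j,u\rangle$, then
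$$
N(z)\le\min_{s_0\le s\le s_1}\frac{\ell+\sum_j\psi(s|z_j|)}s\le N(z)+\frac1\ell,\tag{6.5}
$$
$$
\sum_{j:\|x_j\|>\ell^{-1/4}}|z_j|\le L(x)+\frac1\ell,\qquad L(x)\le2\ell^{1/2}.\tag{6.6}
$$

*Proof.* By (6.1), the first two requirements hold with probability tending to one. By (6.1)–(6.3), the part of $\Phi(\sigma)$ coming from $\|x_j\|\le\log\ell$ has mean at most $C\sigma^p\log\ell$. Markov's inequality, summed over powers of two $\sigma\ge\ell^{1/4}$, shows that with probability tending to one $\Phi(\sigma)\le\sigma^r/4$ for all of them. The third requirement follows by monotonicity.

By (2.2), the function minimized in (6.5) has derivative $(\sum_j\kappa(s|z_j|)-\ell)/s^2$. This is negative for $s\le s_0$, because $\sum_j\kappa(s_0|z_j|)\le C\Phi(s_0)<\ell$. For $s\ge s_1$, the function is at least its value at $s_1$ minus $\ell/s_1$, because $\psi(sx)/s$ increases in $s$. This proves (6.5).

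The sum in (6.6) has at most $\Phi(\ell^{1/4})\le\ell^{1/2}$ terms. For $s\le s_1$, the sum of $\chi(s|z_j|)$ over these terms is at most $C\ell^{1/2}\log\ell\le\ell$. Hence the minimum in (6.5) is at least the sum in (6.6). Finally, $N(z)\le(\ell+\Phi(s_0))/s_0\le2\ell^{1/2}$. ∎

Let
$$
R=\lceil\ell\rceil,\qquad F_n^*=\{2\pi k/(nR):0\le k<nR\}\supset F_n,\qquad d(\omega)=\frac1n\sum_{t=1}^ne^{i\omega t}.
$$
Call $\omega\in F_n^*$ *generic* if $|d(m\omega)|\le B^{-2}$ for $1\le m\le B$, and *exceptional* otherwise. Since $|d(\theta)|\le\pi/(n\operatorname{dist}(\theta,2\pi\mathbb Z))$, there are at most $B(B^2R+B)\le\ell^C$ exceptional frequencies.

In the next two lemmas, $x$ is a fixed good list and the $t_j$ are iid uniform on $\{1,\dots,n\}$. All $o(1)$ terms are uniform over good lists.

**Lemma 6.3.** With probability $1-o(1)$, $\|P_x(\omega)\|\le L(x)+o(1)$ for all generic $\omega$.

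*Proof.* Put $\Psi(y)=\psi(y)+10y^2/B$. For generic $\omega$ and every $w\in\mathbb C$,
$$
E\exp\{\operatorname{Re}(we^{i\omega t_1})\}\le(1+3/B)e^{\Psi(|w|)}.\tag{6.7}
$$
If $|w|\le B/10$, this follows from the Fourier expansion and Lemma 2.1(iii). Relative to $I_0(|w|)$, the terms with $1\le|m|\le B$ contribute at most $2/B$, and the terms with $|m|>B$ at most $2^{1-B}$. If $|w|>B/10$, the left side is at most $e^{|w|}\le e^{10|w|^2/B}$.

Let $g$ be a standard Gaussian vector in the complex span of the $x_j$, regarded as a real Euclidean space. Thus $E|\langle x_j,g\rangle|^2=2\|x_j\|^2$. Set
$$
U(\omega,\sigma)=E_g\exp\Big\{\operatorname{Re}\langle P_x(\omega),\sigma g\rangle-\sum_j\Psi(\sigma|\langle x_j,g\rangle|)\Big\}.
$$
By (6.7), $EU(\omega,\sigma)\le(1+3/B)^K\le e^3$. Markov's inequality and a union bound show that, with probability $1-o(1)$,
$$
\log U(\omega,\sigma)\le\ell+C\log\ell\tag{6.8}
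$$
for all generic $\omega$ and all powers of two $\sigma\in[\ell^{1/4},2\ell^2]$.

For any $v$ in the span, translate $g$ by $v/\sigma$ and apply Jensen's inequality. This gives
$$
\log U(\omega,\sigma)\ge\operatorname{Re}\langle P_x(\omega),v\rangle-\sum_jE_g\Psi(|\langle x_j,v+\sigma g\rangle|)-\frac{\|v\|^2}{2\sigma^2}.\tag{6.9}
$$
The function $w\mapsto\psi(|w|)$ is the log-Laplace transform of the uniform law on the unit circle. It is therefore 1-Lipschitz, and its Hessian is bounded by the identity. Consequently,
$$
\sum_jE_g\psi(|\langle x_j,v+\sigma g\rangle|)\le\sum_j\psi(|\langle x_j,v\rangle|)+2\Phi(\sigma).
$$
If $\|v\|\le\ell^2$ and $\sigma\le2\ell^2$, the quadratic part of $\Psi$ adds at most $CK\ell^4(\log\ell)^2/B\le1$.

Suppose $P_x(\omega)\ne0$. Take $u=P_x(\omega)/\|P_x(\omega)\|$, let $s$ attain the minimum in (6.5), and put $v=su$. Let $\sigma$ be the power of two in $[s^\gamma,2s^\gamma)$. Combining (6.8) with (6.9) and dividing by $s$, we obtain
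$$
\|P_x(\omega)\|\le L(x)+\frac1\ell+C\Big(\frac{\log\ell}s+s^{\gamma r-1}+s^{1-2\gamma}\Big).
$$
The last term tends to zero because $s\ge\ell^{1/2}$ and $1/2<\gamma<1/r$. ∎

**Lemma 6.4.** If $\Omega_n\subset F_n$ and $|\Omega_n|\ge n\ell^{-3}$, then with probability $1-o(1)$,
$$
\max_{\omega\in\Omega_n}\|P_x(\omega)\|\ge L(x)-o(1).
$$

*Proof.* Choose $u\in\mathbb B$ such that $z_j=\langle x_j,u\rangle$ satisfies $N(z)\ge L(x)-1/\ell$. Put $\Delta=\ell^\gamma$, and let $s$ be the largest number in $(0,s_1]$ for which
$$
\sum_j\kappa(s|z_j|)\le\ell-3\Delta.
$$
Since this sum is at most $C\Phi(s)$, we have $s\ge c\ell^{1/r}$. Hence $\Delta/s\to0$. Set $\nu=\sum_j|z_j|\psi'(s|z_j|)$, so that
$$
s\nu=\sum_j\psi(s|z_j|)+\sum_j\kappa(s|z_j|).\tag{6.10}
$$
Either $s=s_1$, or equality holds in the definition of $s$. It follows that
$$
N(z)\le\nu+\max(3\Delta/s,\ell/s_1)=\nu+o(1).\tag{6.11}
$$

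We now select frequencies that satisfy no small integer relation. Remove from $\Omega_n$ the at most $B^2$ points with $m\omega\in2\pi\mathbb Z$ for some $1\le m\le B$. Then choose points one at a time. After choosing $\omega$, remove every $\omega'$ such that $m\omega+m'\omega'\in2\pi\mathbb Z$ for some $|m|\le B$ and $1\le m'\le B$. Each step removes at most $3B^3$ points. The chosen set $\Lambda$ therefore satisfies
$$
\log|\Lambda|\ge\ell-C\log\ell.
$$
For distinct $\omega,\omega'\in\Lambda$ and $|m|,|m'|\le B$, not both zero, we have $Ee^{i(m\omega+m'\omega')t_1}=0$.

Define
$$
p_j(\varphi)=\exp\{s\operatorname{Re}(z_je^{i\varphi})-\psi(s|z_j|)\},\qquad W(\omega)=\prod_jp_j(\omega t_j),
$$
and $V(\omega)=\operatorname{Re}\langle P_x(\omega),u\rangle$. Then $\log W(\omega)=sV(\omega)-\sum_j\psi(s|z_j|)$.

The function $p_j$ has mean one on the circle. Because $s|z_j|\le B/10$, its Fourier coefficients have modulus at most one, and at most $2^{-|m|}$ for $|m|\ge B/2$. Thus, for distinct $\omega,\omega'\in\Lambda$ and $|k|\le2$,
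$$
Ep_j(\omega t_j)e^{ik\omega t_j}=\frac1{2\pi}\int_0^{2\pi}p_j(\varphi)e^{ik\varphi}d\varphi+O(2^{-B}),\tag{6.12}
$$
$$
Ep_j(\omega t_j)p_j(\omega't_j)=1+O(B2^{-B}).
$$
Since $K\le B$, both $EW(\omega)$ and $EW(\omega)W(\omega')$ are $1+o(1)$, uniformly on $\Lambda$.

Under the probability with density $W(\omega)/EW(\omega)$, the $t_j$ are still independent. By (6.12), $V(\omega)$ then has mean $\nu+o(1/s)$. By (6.12) and Lemma 2.1(ii), its variance is
$$
\sum_j|z_j|^2\psi''(s|z_j|)+o(s^{-2})\le C\ell/s^2.
$$
The event $\mathcal E_\omega=\{|V(\omega)-\nu|\le\Delta/s\}$ therefore has tilted probability $1-O(\ell/\Delta^2)=1-o(1)$. On this event, (6.10) gives
$$
W(\omega)\le e^{\ell-2\Delta}\le|\Lambda|e^{-\Delta}.
$$
Hence $T=\sum_{\omega\in\Lambda}W(\omega)\mathbf 1_{\mathcal E_\omega}$ satisfies
$$
ET=(1+o(1))|\Lambda|,\qquad ET^2\le(1+o(1))|\Lambda|^2+|\Lambda|e^{-\Delta}ET.
$$
It follows that $P(T>0)\ge(ET)^2/ET^2\to1$. If $T>0$, then $\|P_x(\omega)\|\ge V(\omega)\ge\nu-\Delta/s$ for some $\omega\in\Lambda$. Together with (6.11), this proves the lemma. ∎

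#### Proof of Theorem 3.1

For every $h\ge1$,
$$
\frac{\mathcal X_n(\omega)}{a_n}=\sum_{t:\|\xi_t\|>1/h}\xi_te^{i\omega t}+\sum_t(\xi_t^h-E\xi^h)e^{i\omega t}+n\,d(\omega)E\xi^h.\tag{6.13}
$$
The third term vanishes if $\omega\in F_n$ or if $X$ is symmetric.

First take $h=\ell^A$. The first term is $P_x(\omega)$. By Lemma 6.1(i), the second is $o_P(1)$ uniformly on $F_n^*$. For good $x$ we have $K^2/n\to0$, so Lemmas 6.3 and 6.4 apply to the actual positions. With (6.4), they give the lower bound on $\Omega_n$, and the upper bound at all generic frequencies where the third term vanishes.

At the exceptional frequencies, take $h=(\log\ell)^A$. There are at most $\ell^C$ of them, so the second term is again uniformly $o_P(1)$. The first term has norm at most
$$
\sup_{u\in\mathbb B}\sum_{t:\|\xi_t\|>1/h}|\langle\xi_t,u\rangle|\le L(x)+1/\ell
$$
by (6.6). This proves the claims about $M_n$ and $\Omega_n$. For symmetric $X$, it also proves that
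$$
\max_{\omega\in F_n^*}\|\mathcal X_n(\omega)\|\le L_n+o_P(a_n).\tag{6.14}
$$

Now let $\alpha>1$ and $EX=0$. Then $n\|E\xi^h\|\le Ch^{p-1}$ by (6.3). At generic frequencies, the third term in (6.13) is at most $C\ell^AB^{-2}=o(1)$. At exceptional frequencies, the whole right side of (6.13) is $O_P((\log\ell)^A)$.

To see that this is below $L(x)$, fix $u$ with $\rho(u)>0$. By (2.1) and Potter's bounds, $nP(|\langle\xi,u\rangle|>\ell^{-1/4})\ge c\ell^{q/4}$. By (6.6), $L(x)\ge c\ell^{(q-1)/4}$ with probability tending to one. As $q>1$, relation (6.14) holds in this case too.

Finally, Bernstein's inequality for trigonometric polynomials gives $\|\mathcal X_n'(\omega)\|\le nM_n^*$. Hence
$$
(1-\pi/R)M_n^*\le\max_{\omega\in F_n^*}\|\mathcal X_n(\omega)\|.
$$
Since $L_n=O_P(a_n\ell^{1/2})$ and $M_n^*\ge M_n$, the claim about $M_n^*$ follows. ∎

#### Proof of Theorem 3.2

Put $z_t=\langle\xi_t,u\rangle$. Then
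$$
\sum_t|z_t|-N(z)=\sup_{s>0}\frac{\sum_t\chi(s|z_t|)-\ell}s,\qquad\frac{D_n(u)}{a_n}=\sup_{s>0}\frac{nE\chi(s|z_1|)-\ell}s.
$$
By (6.2), $nE\kappa(s_0\|\xi\|)=o(\ell)$. In view of (2.2), with probability tending to one both suprema can be restricted to $s\ge s_0$, simultaneously for all $u$.

Since $\chi(sx)/s=\int_s^\infty\kappa(\sigma x)\sigma^{-2}d\sigma$, the two suprema then differ by at most $\int_{s_0}^\infty\Xi(\sigma)\sigma^{-2}d\sigma$, where
$$
\Xi(\sigma)=\sup_{u\in\mathbb B}\Big|\sum_t\{\kappa(\sigma|z_t|)-E\kappa(\sigma|z_t|)\}\Big|.
$$
Split the observations at $\|\xi_t\|=\sigma^{-1/2}$. By Lemma 6.1(ii), the small ones contribute at most $C\sigma^{1/2+p/4}$ to $E\Xi(\sigma)$. For $y>\sigma^{-1/2}$,
$$
\kappa(\sigma y)\le C(1+\log\sigma)\log(1+\sigma y^2).
$$
By (6.2), the large ones contribute at most $C\sigma^{p/2}(1+\log\sigma)$. As $p<2$, we conclude that $E\Xi(\sigma)\le C\sigma^{1/2+p/4}$. The integral therefore has mean $O(s_0^{p/4-1/2})=o(1)$. ∎

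### 6.2 Proofs of the results of Section 4

We use the fact that weak convergence on a separable metric space is uniform over bounded, uniformly Lipschitz classes of functions (Dudley, 2002, Theorem 11.3.3).

#### Proof of Proposition 4.1

Write $\tau=a_{n/\ell}$ and $z=\langle X,u\rangle$. All estimates below are uniform in $u\in\mathbb B$.

*The case $\alpha>1$.* Potter's bounds give $\ell\tau/a_n\ge c\ell^{1-1/q}\to\infty$. Also $nE|z|-ne_n(u)=O(a_n)$. Hence
$$
b_n(u)=\ell\tau\inf_{y>0}\frac{1+Q_n(y,u)}y+O(a_n),\qquad Q_n(y,u)=\frac n\ell E\psi(y|z|/\tau).
$$
Uniformly for bounded $y$,
$$
Q_n(y,u)\to\int\psi(y|\langle x,u\rangle|)\,\mu(dx)=J_\alpha\rho(u)y^\alpha.
$$
Indeed, (2.1) gives uniform convergence of the integrals over $\{\varepsilon<\|x\|\le1/\varepsilon\}$. By (6.1) and (6.2), the complement contributes $O(\varepsilon^{2-p}+\varepsilon^{q-1})$.

For small $\varepsilon$, restricting $y$ to $[\varepsilon,1/\varepsilon]$ changes the infimum by at most $\varepsilon$. This is because the function exceeds $1/\varepsilon$ for $y<\varepsilon$, and $Q_n(y,u)/y$ increases in $y$. The same is true for the limit. The infimum therefore converges uniformly to
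$$
\inf_{y>0}\frac{1+J_\alpha\rho(u)y^\alpha}y=c_\alpha\rho(u)^{1/\alpha}.
$$

*The case $\alpha=1$.* For fixed $\lambda>1$, restrict the integral defining $\beta_n$ to $[\tau,\lambda\tau]$ or to $[a_n/\lambda,a_n]$. This shows that $\beta_n/(\ell\tau)$ and $\beta_n/a_n$ both have lower limit at least $\log\lambda$. Hence $\ell\tau+a_n=o(\beta_n)$.

We claim that
$$
D_n(u)=nE|z|\mathbf 1_{\{\|X\|\le\tau\}}+O(\ell\tau).
$$
For the lower bound, take $s=1/\tau$ and use $\chi(x)\ge\max(x-x^2/4,0)$ and (6.2). For the upper bound, (6.2) provides $c>0$ with $nE\kappa(c\|X\|/\tau)\le\ell$. By (2.2), only $s\ge c/\tau$ need be considered. For such $s$,
$$
\frac nsE\chi(s|z|)\le nE|z|\mathbf 1_{\{\|X\|\le\tau\}}+\frac{n\tau}cE\chi(c\|X\|/\tau)\mathbf 1_{\{\|X\|>\tau\}},
$$
and the last term is $O(\ell\tau)$ by (6.2). This proves the claim.

Put $\bar F_u(x)=E\big[(|z|/\|X\|)\mathbf 1_{\{\|X\|>x\}}\big]$. The claim and an integration by parts give
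$$
b_n(u)=n\int_\tau^{a_n}\bar F_u(x)\,dx+O(\ell\tau+a_n).
$$
By Assumption 2.1, $\bar F_u(x)/\bar F(x)\to\rho(u)$ uniformly in $u$, and the result follows. ∎

#### Proof of Theorem 4.1

Split the observations at $\|\xi_t\|=1$. Lemma 6.1(ii) controls the small ones. The large ones contribute at most $\sum_t\|\xi_t\|\mathbf 1_{\{\|\xi_t\|>1\}}+n\bar F(a_n)=O_P(1)$. Thus $\sup_u|Z_n(u)|=O_P(1)$. Tightness and the law of large numbers now follow from (3.1) and Proposition 4.1.

Suppose Assumption 2.3 holds. Let $u_*$ maximize $\rho$, and put $U_\eta=\{u\in\mathbb B:\rho(u)\ge\rho_*-\eta\}$. Fix $\eta>0$. By Proposition 4.1, with probability tending to one, the suprema defining $b_n$ and appearing in (3.1) can both be restricted to $U_\eta$. Therefore
$$
\Big|\frac{M_n-b_n}{a_n}-Z_n(u_*)\Big|\le\sup_{u\in U_\eta}|Z_n(u)-Z_n(u_*)|+o_P(1).\tag{6.15}
$$

Define
$$
g_\eta(x)=\sup_{u\in U_\eta}\big||\langle x,u\rangle|-|\langle x,u_*\rangle|\big|.
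$$
This function is Lipschitz and positively homogeneous. The sets $U_\eta$ are weakly compact and decrease to the set of maximizers. By Assumption 2.3, $g_\eta(x)\downarrow0$ for $\mu$-almost every $x$ as $\eta\downarrow0$.

By Lemma 6.1(ii), observations with $\|\xi_t\|\le\varepsilon$ contribute $O(\varepsilon^{1-p/2})$ in mean to the supremum in (6.15). The others contribute at most
$$
\sum_tg_\eta(\xi_t)\mathbf 1_{\{\|\xi_t\|>\varepsilon\}}+m_n,\qquad m_n=nE\min(1,g_\eta(\xi))\mathbf 1_{\{\|\xi\|>\varepsilon\}}.
$$
The sum exceeds $\delta\in(0,1)$ with probability at most $m_n/\delta$. By (2.1),
$$
m_n\to\int_{\|x\|>\varepsilon}\min(1,g_\eta)\,d\mu,
$$
and this limit tends to zero with $\eta$. Letting $n\to\infty$, then $\eta\to0$, and then $\varepsilon\to0$, we obtain
$$
(M_n-b_n)/a_n=Z_n(u_*)+o_P(1).
$$

By (2.1), $P(|\langle X,u_*\rangle|>x)\sim\rho_*\bar F(x)$. The classical stable limit theorem for nonnegative summands (Feller, 1971, Chapter XVII) gives $Z_n(u_*)\xrightarrow{d}S$. The statements about $M_n^*$ follow from Theorem 3.1. ∎

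#### Proof of Corollary 4.1

The proofs of Theorems 3.1 and 3.2 use the angular measure only to find a direction $u$ for which $|\langle X,u\rangle|$ has a tail comparable to $\bar F$. For $H=\mathbb R$, we may take $u=1$. Moreover, $L_n=N((X_t)_{t\le n})$. This proves the first relation. The next two follow from Proposition 4.1 and the stable limit theorem, both applied to $|X|$.

For the explicit formulas, take $a_n=(cn)^{1/\alpha}$ and assume, as we may, that $\delta<2-\alpha$. As in (6.5), the supremum defining $D_n(1)/a_n$ can be restricted to $[s_0,s_1]$ at a cost of $1/\ell$. Hence
$$
\frac{b_n(1)}{a_n}=\min_{s_0\le s\le s_1}\Big\{\frac\ell s+\int_0^\infty\big(\psi'(sx)-\mathbf 1_{\{x>1\}}\big)\,n\bar F(a_nx)\,dx\Big\}+O(1/\ell).
$$
For all $x>0$, we have $n\bar F(a_nx)=x^{-\alpha}+O(a_n^{-\delta}x^{-\alpha-\delta})$. The remainder contributes $O(a_n^{-\delta}\ell^2)=o(1)$ to the integral.

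If $\alpha>1$, the main term of the integral is $J_\alpha s^{\alpha-1}-1/(\alpha-1)$, and the minimum is $c_\alpha\ell^{1-1/\alpha}-1/(\alpha-1)$. If $\alpha=1$, the main term is $\log s+J_1$, and the minimum is $\log\ell+1+J_1$. In both cases the minimizer lies in $[s_0,s_1]$ for large $n$. ∎

## References

Bingham, N. H., Goldie, C. M. and Teugels, J. L. (1987). *Regular Variation*. Cambridge University Press.

Bose, A., Hazra, R. S. and Saha, K. (2010). Spectral norm of circulant type matrices with heavy tailed entries. *Electron. Commun. Probab.* **15**.

Catoni, O. and Giulini, I. (2017). Dimension-free PAC-Bayesian bounds for matrices, vectors, and linear least squares regression. arXiv:1712.02747.

Cerovecki, C., Characiejus, V. and Hörmann, S. (2023). The maximum of the periodogram of a sequence of functional data. *J. Amer. Statist. Assoc.* **118**.

Davis, R. A. and Mikosch, T. (1999). The maximum of the periodogram of a non-Gaussian sequence. *Ann. Probab.* **27**.

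Dudley, R. M. (2002). *Real Analysis and Probability*. Cambridge University Press.

Feller, W. (1971). *An Introduction to Probability Theory and Its Applications*, Vol. II. Wiley.

Fisher, R. A. (1929). Tests of significance in harmonic analysis. *Proc. Roy. Soc. London A* **125**.

Halász, G. (1973). On a result of Salem and Zygmund concerning random polynomials. *Studia Sci. Math. Hungar.* **8**.

Hult, H. and Lindskog, F. (2006). Regular variation for measures on metric spaces. *Publ. Inst. Math. (Beograd)* **80**.

Kokoszka, P. and Kulik, R. (2023). Principal component analysis of infinite variance functional data. *J. Multivariate Anal.* **193**.

Kokoszka, P., Stoev, S. and Xiong, Q. (2019). Principal components analysis of regularly varying functions. *Bernoulli* **25**.

Lamzouri, Y. (2011). On the distribution of extreme values of zeta and $L$-functions in the strip $1/2<\sigma<1$. *Int. Math. Res. Not.* **2011**.

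Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces*. Springer.

Lin, Z. and Liu, W. (2009). On maxima of periodograms of stationary processes. *Ann. Statist.* **37**.

Marcus, M. B. and Pisier, G. (1984). Characterizations of almost surely continuous $p$-stable random Fourier series and strongly stationary processes. *Acta Math.* **152**.

Mikosch, T., Resnick, S. and Samorodnitsky, G. (2000). The maximum of the periodogram for a heavy-tailed sequence. *Ann. Probab.* **28**.

Montgomery-Smith, S. J. (1990). The distribution of Rademacher sums. *Proc. Amer. Math. Soc.* **109**.

Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. *Ann. Probab.* **22**.

Salem, R. and Zygmund, A. (1954). Some properties of trigonometric series whose terms have random signs. *Acta Math.* **91**.
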